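\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\MC{{\rm MC}}
\def\Hom{{\rm Hom}}
\def\ev{{\rm even}}
\def\od{{\rm odd}}
\def\gm{\mathfrak{m}}

\title[Invariant Maurer-Cartan elements]{Invariant Maurer-Cartan elements and maps from the infinite projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maurer-Cartan elements of a Lie model represent the points of a space. We classify those which are invariant under a homotopy action of the circle. More precisely, for a rational fibration over $K(\Q,2m)$ whose total space has finitely generated cohomology, we prove that the homotopy classes of sections are in bijection with the retractions of cohomology algebras. This rational counterpart of a theorem of J.~Lannes determines the components of the rational homotopy fixed point set of $S^1$ and $SU(2)$ acting on a finite complex. It also proves the $2N$-conjecture on Gottlieb groups for terminal elements, and thus for all coformal spaces.
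\end{abstract}

\maketitle

\section*{Introduction}

The algebraic models of rational homotopy theory carry much more information than the cohomology algebra, and a map of rational spaces is seldom determined by its effect in cohomology. The Lie models of U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e (\cite{book}) extend the model of the interval of R.~Lawrence and D.~Sullivan (\cite{LS}). In them, points are represented by Maurer-Cartan elements and paths by the gauge action. A symmetry of the space therefore raises a fixed point problem. It is solved in \cite{triangle} for the dihedral group acting on a circuit. For any finite group, the invariant Maurer-Cartan elements describe the homotopy fixed points (\cite{MW}).

\medskip
For a connected group no averaging is available, and invariant elements need not exist. We determine them when the group has rank one. The classifying space is then rationally $K(\Q,2m)$, with cohomology $\Q[e]$, and the invariant elements are the sections of a fibration $X\to E\to K(\Q,2m)$. Our main result (Theorem~\ref{thm:main}) is that, as soon as the algebra $H^*(E)$ is finitely generated, cohomology induces a bijection
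$$
\{\text{homotopy classes of sections}\}\ \cong\ \{\Q[e]\text{-algebra maps } H^*(E)\to \Q[e]\}.
$$
No formality or nilpotence is assumed, provided $X$ is replaced by its $\Q$-completion $\widehat X$. In particular, if $H^*(X)$ is finitely generated, we have
$$[\C P^\infty,\widehat X]\cong \Hom_{\rm alg}(H^*(X),\Q[e]).$$
This is the rational analogue of the classification by J.~Lannes (\cite{La}) of the maps out of $B\Z/p$.

\medskip
The closest earlier result is due to A.~Mathew (\cite{Ma}). He proves that a Noetherian rational $E_\infty$-ring with a unit in degree two has a residue field at each prime, unique up to homotopy. See also \cite{BSY} for an existence theorem without the Noetherian hypothesis. The idea of Section~\ref{sec:main}, which is to kill the even classes and to control the idempotents along the way, comes from \cite{Ma}. We give a direct proof in terms of Sullivan algebras, valid for any period and without extending the ground field. Its last step is a periodic version of the theorem of H.~Baues (\cite{Ba}) on spaces with odd cohomology. The passage to sections of fibrations and the applications below are, to our knowledge, new.

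\medskip
In Section~\ref{sec:actions}, we consider an action of $S^1$ on a finite complex. We show that the inclusion of the fixed points in the rational homotopy fixed points is a bijection on path components. This is the part of the Sullivan conjecture (\cite{Mi}) which remains true rationally, since the inclusion is in general far from an equivalence (\cite{BFHM}). We also treat $SU(2)$ and $SO(3)$.

\medskip
Section~\ref{sec:gottlieb} concerns the $2N$-conjecture (\cite[\S 39]{FHT}, \cite{LuS}). It asserts that the rational Gottlieb groups of a simply connected finite complex of dimension $N$ vanish in degrees $\geq 2N$. It holds for elliptic spaces by \cite{FrH}, and G.~Lupton and S.~Smith establish another special case in \cite{LuS}. We prove it for all the Gottlieb elements which are terminal, that is, which can be chosen not to occur in the differential of the minimal model. We also show that a terminal subspace has dimension at most one above the degree $N$. This settles the conjecture for coformal spaces and bounds the degrees of the radical of their homotopy Lie algebra. We do not prove the conjecture in general; the remaining obstruction is described at the end.

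\medskip
Throughout, the ground field is $\Q$, the degree of $x$ is denoted $|x|$, and a cdga is a $\Z$-graded commutative differential algebra. We fix an element $e$ of even degree $2m\geq 2$ and set
$$S=\Q[e],\qquad R=\Q[e,e^{-1}],$$
with the zero differential. Every nonzero homogeneous element of $R$ is invertible, so graded $R$-modules are free.

\section{Background}

A \emph{relative Sullivan algebra} over $S$ is a cdga $B=(S\otimes\land V,D)$, where $V=V^{\geq1}$ is the union of subspaces $0=V(0)\subset V(1)\subset\cdots$ such that $DV(k)\subset S\otimes \land V(k-1)$. A \emph{retraction} is an $S$-linear cdga map $B\to S$. A \emph{homotopy} between two retractions is an $S$-linear cdga map $B\to S\otimes\land(s,ds)$, with $|s|=0$, which restricts to them at $s=0$ and $s=1$. This is an equivalence relation (\cite[\S 14]{FHT}).

\medskip
Let $X\to E\to K(\Q,2m)$ be a fibration, with $X$ connected and $H^*(X)$ of finite type. It has a relative Sullivan model $B$, whose quotient $(\land V,d)=B/eB$ is the minimal model of $X$ (\cite[Theorem 5.1]{FHT2}). The realization $\langle B\rangle\to\langle S\rangle$ is a fibration whose fibre is the Bousfield-Kan $\Q$-completion $\widehat X$ (\cite[Theorem 12.2]{BG}). If $X$ is nilpotent and rational, this is the fibration we started with. By the adjunction of \cite[\S 8]{BG}, its homotopy classes of sections are the homotopy classes of retractions of $B$.

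\medskip
A retraction is determined by a linear map $V\to S$. This is an element of degree $-1$ of $S\widehat\otimes L$, where $L$ is the desuspension of the dual of $V$. Compatibility with $D$ is the Maurer-Cartan equation, with a curvature term given by the component $V\to S$ of $D$, and homotopy is gauge equivalence. The retractions are thus the \emph{invariant Maurer-Cartan elements} of the action classified by the fibration. For the trivial fibration, one may take for $L$ the connected Lie model of $X$. The set $\widetilde{\MC}(S\widehat\otimes L)$ of gauge classes is then $[K(\Q,2m),\widehat X]$, see \cite[Theorem 12.18]{book} and \cite[Theorem 6.6]{Be}.

\medskip
We need the usual lifting lemma for algebras which are not bounded below.

\begin{lemma}\label{lem:lift}
Let $B$ be a relative Sullivan algebra and $A=R\otimes_SB$. Let $f\colon M\to M'$ be a quasi-isomorphism of cdga's over $R$ and $j\colon A\to M'$ a morphism. Then there exist a morphism $g\colon A\to M$ and a homotopy $A\to M'\otimes\land(s,ds)$ from $fg$ to $j$, both $R$-linear.
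\end{lemma}

\begin{proof}
Consider the cdga of pairs $(x,\gamma)\in M\times(M'\otimes\land(s,ds))$ such that $\gamma(0)=f(x)$. The map $(x,\gamma)\mapsto\gamma(1)$ is a surjective quasi-isomorphism onto $M'$. Its kernel is acyclic, so $j$ lifts through it by induction on the filtration $V(k)$.
\end{proof}

\begin{definition}
A graded commutative $R$-algebra $T$ is \emph{local} if it is finite dimensional over $R$ and $T=R\oplus I$, with $I$ a nilpotent ideal.
\end{definition}

We denote by $\overline R$ the algebra $\overline\Q[t,t^{-1}]$, with $|t|=2$, and let $R$ act on it by $e\mapsto t^m$. For any $R$-algebra $T$, we set $\overline T=T\otimes_R\overline R$.

\begin{lemma}\label{lem:local}
A nonzero finite dimensional graded commutative $R$-algebra $T$ is local if and only if $0$ and $1$ are the only idempotents of degree zero in $\overline T$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, let $I$ be the ideal generated by the homogeneous nilpotent elements. It is nilpotent and contains the elements of odd degree. The ring $T/I$ is reduced. So is $\overline{T/I}$, because $\overline R$ is a union of \'etale extensions of $R$. The degree zero part of $\overline{T/I}$ is therefore a product of $\dim_R(T/I)$ copies of $\overline\Q$. As idempotents lift modulo a nilpotent ideal, this dimension is one.
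\end{proof}

\section{Sections of a fibration over $K(\Q,2m)$}\label{sec:main}

In this section, we invert $e$ and kill the classes of even degree by means of odd generators. The main point is that this operation never splits the algebra.

\begin{lemma}\label{lem:idem}
Let $A\to A'$ be a surjective morphism of cdga's with nilpotent kernel $I$. Then any idempotent of $H^0(A')$ is the image of an idempotent of $H^0(A)$.
\end{lemma}

\begin{proof}
Using the powers of $I$, we may suppose $I^2=0$. Then $H(I)$ is an $H(A')$-module and the connecting map $\delta\colon H(A')\to H(I)$ is a derivation. For an idempotent $\varepsilon$, we get $\delta\varepsilon=2\varepsilon\,\delta\varepsilon$. Multiplying by $\varepsilon$ gives $\varepsilon\,\delta\varepsilon=0$, hence $\delta\varepsilon=0$. Thus $\varepsilon$ is the image of a class $\xi$. The element $\xi^2-\xi$ comes from $H(I)$, so its square is zero, and $3\xi^2-2\xi^3$ is an idempotent which lifts $\varepsilon$.
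\end{proof}

\begin{lemma}\label{lem:koszul}
Let $A$ be a cdga over $R$ such that $T=H(A)$ is a finitely generated $R$-algebra. Let $a_1,\dots,a_\ell$ be cocycles of even degree such that $T/([a_1],\dots,[a_\ell])$ is local. Then the cohomology of
$$A'=A\otimes\land(x_1,\dots,x_\ell),\qquad dx_i=a_i,$$
is local.
\end{lemma}

\begin{proof}
The ring $T^\ev$ is Noetherian and $T$ is a finitely generated module over it. The filtration by the word length in the $x_i$ is finite. Its spectral sequence goes through the Koszul homology of $T$, which is a finitely generated module over $T/([a_i])$. Thus $H(A')$ is finite dimensional over $R$.

Let $\gm$ be the kernel of $T^\ev\to T/([a_i])\to R$, and set $A_i=A\otimes\land(x_1,\dots,x_i)$. Each $H(A_i)$ is a finitely generated $T^\ev$-module, and $H(A_{i+1})$ contains $H(A_i)/[a_{i+1}]H(A_i)$. By induction and the Nakayama lemma, all these modules are nonzero after localization at $\gm$. Thus $H(A')\neq0$.

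\medskip
By Lemma~\ref{lem:local}, it remains to study the idempotents of $H^0(\overline{A'})$. We introduce
$$C=\overline A\otimes\land(y_1,\dots,y_\ell,x_1,\dots,x_\ell),\qquad dy_i=0,\quad dx_i=a_i-y_i.$$
The inclusion $\overline A\to C$ is a quasi-isomorphism and $[y_i]=[a_i]$. For $n\geq1$, set
$$C_n=C/(y_1^n,\dots,y_\ell^n),\qquad K_n=C\otimes\land(z_1,\dots,z_\ell),\quad dz_i=y_i^n.$$
We have $C_1=\overline{A'}$. Since $C$ is a free graded $\Q[y_1,\dots,y_\ell]$-module, the projections $K_n\to C_n$ are quasi-isomorphisms. For $n'\geq n$, they identify the quotient map $C_{n'}\to C_n$ with the map $K_{n'}\to K_n$ given by $z_i\mapsto y_i^{n'-n}z_i$.

We claim that, for $n'$ large, the image of $H(K_{n'})\to H(K_1)$ is contained in the image of $H(C)$. Write $d=d_C+\partial$, where $\partial$ lowers the word length in the $z_i$. Let $c=c_0+\dots+c_j$ be a cocycle of $K_{n'}$, decomposed along this length, with $j\geq1$. Then $d_Cc_j=0$ and $\partial c_j=-d_Cc_{j-1}$. So $[c_j]$ is a cycle of length $j$ in the Koszul complex of the $[a_i]^{n'}$ on $\overline T$.

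Recall that, for a finitely generated module over a Noetherian ring, the inverse system of the Koszul homologies of the powers of a finite sequence is pro-zero in positive degrees (\cite[Expos\'e II, Lemme 9]{SGA}). Hence, given $n$ and for $n'$ large independently of $c$, the image of $c_j$ in $K_n$ can be written $\partial b+d_Cb'$. Here $b$ has length $j+1$, $d_Cb=0$, and $b'$ has length $j$. Subtracting $d(b+b')$ from the image of $c$ gives a cocycle of length $<j$. The claim follows by applying this at most $\ell$ times.

\medskip
Now let $\varepsilon\in H^0(C_1)$ be an idempotent. By Lemma~\ref{lem:idem}, it lifts to every $H(C_{n'})$. By the claim, it comes from $H(C)=\overline T$, and so from $\overline T/([a_i])$. Therefore $\varepsilon$ is the sum of a scalar and of a nilpotent element, which forces $\varepsilon\in\{0,1\}$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $A$ be a cdga over $R$ such that $H^\ev(A)=R$ and $H^\od(A)$ has a finite or countable basis. Then there is an $R$-linear quasi-isomorphism $f\colon R\otimes(\land W,d)\to A$, where $(\land W,d)$ is a Sullivan algebra and $W$ is concentrated in odd degrees.
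\end{lemma}

\begin{proof}
Choose a homogeneous $R$-basis $(h_i)$ of $H^\od(A)$. After multiplication by powers of $e$, we may suppose that the degrees $|h_i|$ are at least $3$ and pairwise distinct. Let $(\land W,d)$ be the minimal model of the wedge of the spheres $S^{|h_i|}$. Its homotopy Lie algebra is free on generators of even degree, so $W=W^\od$. Moreover, $H^+(\land W)$ has a basis represented by cocycles $w_i\in W$, with $|w_i|=|h_i|$.

We complete the $w_i$ to a homogeneous basis of $W$ and define $f$ by induction on the degree. We send $w_i$ to a cocycle representing $h_i$. If $w$ is another basis element, $dw$ is a polynomial without constant term in generators of odd degree, and so it is nilpotent. The class of the even cocycle $f(dw)$ is then a nilpotent element of $R$, hence zero. We take for $f(w)$ a primitive of $f(dw)$. By construction, $H(f)$ is an isomorphism.
\end{proof}

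\begin{theorem}\label{thm:main}
Let $B=(S\otimes\land V,D)$ be a relative Sullivan algebra whose cohomology is a finitely generated algebra. Then $p\mapsto H(p)$ is a bijection from the set of homotopy classes of retractions of $B$ to the set of morphisms of graded $S$-algebras $H(B)\to S$.
\end{theorem}

\begin{proof}
Homotopic retractions induce the same map in cohomology. Let $\varphi\colon H(B)\to S$ be a morphism of $S$-algebras. We set $A=R\otimes_SB$ and still denote by $\varphi$ the extension $H(A)\to R$.

The first step is the construction of an algebra without even classes. Choose even cocycles $a_1,\dots,a_\ell$ whose classes generate the ideal $\ker\varphi\cap H^\ev(A)$ of $H^\ev(A)$. The quotient of $H(A)$ by these classes has even part $R$ and is local. By Lemma~\ref{lem:koszul}, the cdga $A_1$ obtained by killing them has a local cohomology. Suppose that $A_k$ has been constructed and has a local cohomology. We obtain $A_{k+1}$ by killing, with finitely many odd generators, an $R$-basis of the even part of the nilpotent ideal of $H(A_k)$. Its cohomology is again local by Lemma~\ref{lem:koszul}.

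The union $A_\infty$ of the $A_k$ satisfies $H^\ev(A_\infty)=R$, and its odd cohomology has a finite or countable basis. The inclusion $j\colon A\to A_\infty$ induces $\varphi$ in even degrees.

\medskip
Let $f\colon R\otimes\land W\to A_\infty$ be given by Lemma~\ref{lem:odd}. As $W$ is odd and $R$ is even, there is exactly one $R$-linear morphism $\epsilon\colon R\otimes\land W\to R$. Lemma~\ref{lem:lift} gives $g\colon A\to R\otimes\land W$ and a homotopy $\Phi$ from $fg$ to $j$. The morphism
$$p=\epsilon g\colon A\to R$$
induces $\varphi$ in cohomology.

Let $p'\colon A\to R$ be any $R$-linear morphism which induces $\varphi$. We extend it to $A_\infty$ by sending the new generators to zero. This is compatible with the differentials. Indeed, $p'(a_i)=\varphi[a_i]=0$, and the classes killed at the later stages are nilpotent, so they are sent to zero in $R$. By uniqueness of $\epsilon$, we have $p'f=\epsilon$. Therefore $(p'\otimes1)\Phi$ is a homotopy from $p$ to $p'$.

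\medskip
Finally, the inclusion $S\otimes\land(s,ds)\subset R\otimes\land(s,ds)$ is an equality in positive degrees, and $V=V^{\geq1}$. The morphisms and the homotopies above thus restrict to retractions of $B$ and to homotopies between them. We have proved that $\varphi$ is induced by a retraction, unique up to homotopy.
\end{proof}

Applied to a trivial fibration, the theorem gives the following.

\begin{corollary}\label{cor:lannes}
Let $X$ be a connected space such that $H^*(X)$ is a finitely generated algebra, and let $L$ be its connected Lie model. Then
$$\widetilde{\MC}(S\widehat\otimes L)\cong[K(\Q,2m),\widehat X]\cong\Hom_{\rm alg}(H^*(X),S).$$
For $m=1$ and $m=2$, this classifies the maps from $\C P^\infty$ and from $\mathbb{H}P^\infty$ to $\widehat X$.
\end{corollary}

The finiteness hypothesis cannot be dropped, even if $V$ is finite dimensional. Consider $\land(x_1,x_2,x_3,y)$, with $|x_i|=3$, $dx_i=0$ and $dy=x_1x_2x_3$, and let $|e|=2$. Any homotopy sends the $x_i$ to multiples of $ds$, and hence sends $y$ to a cocycle. The morphisms $y\mapsto\lambda e^4$, for $\lambda\in\Q$, are therefore pairwise non-homotopic. They all induce the same map in cohomology, since no cocycle contains a pure positive power of $y$.

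\section{Actions of groups of rank one}\label{sec:actions}

We now specialize to fibres with finite dimensional cohomology, for which the hypothesis of Theorem~\ref{thm:main} is automatic.

\begin{proposition}\label{prop:finite}
Let $B$ be the model of a fibration over $K(\Q,2m)$, with fibre $X$ such that $\dim H^*(X)<\infty$. Then $H(B)$ is a finitely generated $S$-module, and $B$ has at most $\dim H^\ev(X)$ homotopy classes of retractions.
\end{proposition}

\begin{proof}
The quotient $H(B)/eH(B)$ embeds in $H^*(X)$. By the graded Nakayama lemma, $H(B)$ is finitely generated over $S$, and $H^\ev(B)$ is generated by at most $\dim H^\ev(X)$ elements. Distinct morphisms of algebras $H^\ev(B)\to S$ are linearly independent over the fraction field of $S$, by Dedekind's lemma. We conclude with Theorem~\ref{thm:main}.
\end{proof}

Let $G$ be one of the groups $S^1$, $SU(2)$ or $SO(3)$, with maximal torus $\mathbb T$ and Weyl group $\mathcal W$. We have a quasi-isomorphism $S\to A_{PL}(BG)$, with $|e|=2$ for the circle and $|e|=4$ otherwise. If $X$ is a connected $G$-space of finite type, let $B$ be the model of its Borel fibration. We denote by $\widehat X^{hG}$ the space of lifts of $BG\to\langle S\rangle$ to $\langle B\rangle$. Its components are the homotopy classes of retractions of $B$. For $X$ nilpotent, it is the homotopy fixed point set of the rationalization, studied in \cite{BFHM}.

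\begin{theorem}\label{thm:sullivan}
For any connected finite $G$-CW complex $X$, there is a bijection
$$\pi_0(\widehat X^{hG})\cong\pi_0(X^{\mathbb T})^{\mathcal W}.$$
When $G=S^1$, it is induced by the natural map $X^{G}\to\widehat X^{hG}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:finite} and Theorem~\ref{thm:main}, the components of $\widehat X^{hG}$ correspond to the $S$-algebra maps $H^*_G(X)\to S$.

Write $H^*(B\mathbb T)=\Q[t]$. The localization theorem (\cite[Chapter 3]{AP}) gives
$$H^*_{\mathbb T}(X)[t^{-1}]\cong H^*(X^{\mathbb T})\otimes\Q[t,t^{-1}].$$
A graded $\Q[t,t^{-1}]$-algebra map from the right-hand side to $\Q[t,t^{-1}]$ vanishes on the nilpotent elements. It is thus the evaluation on a unique component of $X^{\mathbb T}$. It sends $H^*_{\mathbb T}(X)$ into $\Q[t]$, for degree reasons, and it is the map induced by the section associated to any point of this component. This proves the statement for the circle.

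In the other two cases, the Leray-Hirsch theorem gives $H^*_{\mathbb T}(X)=H^*_G(X)\otimes_S\Q[t]$, where $e=t^2$ and $\mathcal W$ acts by $t\mapsto-t$. The $S$-algebra maps $H^*_G(X)\to S$ are therefore the $\mathcal W$-equivariant $\Q[t]$-algebra maps $H^*_{\mathbb T}(X)\to\Q[t]$. These correspond to the components preserved by $\mathcal W$.
\end{proof}

For instance, let $SO(3)$ act by conjugation on the unit sphere $S^4$ of the traceless symmetric $3\times3$ matrices. There is no fixed point. The torus fixes two points, and each of them is fixed by its normalizer. The model of $S^4$ therefore has exactly two gauge classes of invariant Maurer-Cartan elements.

\section{Gottlieb elements of a finite complex}\label{sec:gottlieb}

In this section, $X$ is a simply connected space such that $H^*(X)$ is finite dimensional and vanishes in degrees $>N$, with $N\geq2$. We denote by $(\land V,d)$ its minimal model.

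Recall from \cite[\S 29]{FHT} that the rational Gottlieb group $G_q(X)$ consists of the linear forms $z\colon V^q\to\Q$ which extend to a derivation commuting with $d$. By a theorem of Y.~F\'elix and S.~Halperin (\cite{FH}), the graded space $G_*(X)$ is finite dimensional and concentrated in odd degrees. The next definition follows the terminology of \cite{LuS}.

\begin{definition}
A finite dimensional graded subspace $U\subset V$ is \emph{terminal} if $V=V'\oplus U$ with $dV\subset\land V'$. Here $V$ may be any space of generators of the minimal model.
\end{definition}

The linear forms which vanish on $V'$ are then Gottlieb elements, so $U$ is concentrated in odd degrees. We begin with the fibrations whose base is more connected than the dimension of the fibre.

\begin{proposition}\label{prop:gap}
Let $B=(S\otimes\land V,D)$ be the model of a fibration with fibre $X$, and suppose $|e|\geq N+2$. If $B$ has no retraction, then $e$ is a sum of products of classes of positive degrees in $H(B)$, and $|e|\leq2N$. The equality $|e|=2N$ implies that $X$ is rationally the sphere $S^N$.
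\end{proposition}

\begin{proof}
Filter $B$ by the powers of $e$. A differential of the spectral sequence sends $H^j(X)$ to $e^kH^{j+1-k|e|}(X)$, with $k\geq1$, which is zero for $j\leq N$. Hence
$$H(B)=S\otimes(\Q\oplus J),\qquad J=\bigoplus_{1\leq j\leq N}H^j(B)\cong H^+(X),$$
as an $S$-module.

A product of two elements of $J$ has degree at most $2N$, and $2N<2|e|$. Its component in $S\otimes\Q$ can thus be nonzero only in degree $|e|$, and $H^{|e|}(B)=\Q e$. If all the products of degree $|e|$ vanish, $S\otimes J$ is an ideal and the projection $H(B)\to S$ is a morphism of algebras. By Theorem~\ref{thm:main}, it is induced by a retraction, which is excluded. So $e=xy$ for some homogeneous $x,y\in J$, and $|e|\leq2N$.

Suppose $|e|=2N$, so that $|x|=|y|=N$, and let $a\in J$ be homogeneous. If $|a|<N$, then $ya$ lies in a degree where $H(B)$ vanishes. Thus $ea=x(ya)=0$ and $a=0$. If $|a|=N$, then $ya=\mu e$ for some $\mu\in\Q$. Thus $ea=\mu\,ex$ and $a=\mu x$. Therefore $J=\Q x$.
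\end{proof}

\begin{theorem}\label{thm:gottlieb}
Any terminal subspace $U$ satisfies the following properties.
\begin{enumerate}[(i)]
\item $U^q=0$ for $q\geq2N$. Moreover, $U^{2N-1}=0$ unless $X$ is rationally the sphere $S^N$.
\item $\dim U^{>N}\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Observe that a graded subspace of a terminal subspace is terminal.

\medskip
(i) We may suppose $U=\Q v$, with $|v|=q>N$. Let $|e|=q+1$ and define $B=(S\otimes\land V,D)$ by
$$Dv=dv-e,\qquad D=d\ \text{ on } V'.$$
We have $D^2=0$ because $v$ does not occur in $dV$. A retraction $p$ would satisfy $p(dv)=e$. But $dv$ is decomposable, so $p(dv)$ is divisible by $e^2$. Hence $B$ has no retraction, and Proposition~\ref{prop:gap} gives the result.

\medskip
(ii) Suppose that $U$ has a basis $(v_1,v_2)$ with $N<|v_1|\leq|v_2|$. Set $P=\Q[e_1,e_2]$, with $|e_i|=|v_i|+1$, and define $B=(P\otimes\land V,D)$ by $Dv_i=dv_i-e_i$ and $D=d$ on $V'$. As in the proof of Proposition~\ref{prop:gap}, $H(B)$ is a free $P$-module of finite rank, generated in degrees $\leq N$.

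We first show that $e_1$ and $e_2$ belong to $\gm^2$, where $\gm=H^+(B)$. Otherwise, some linear form on one of the spaces $H^{|e_i|}(B)$ vanishes on $\gm^2$ but not on $\Q e_1\oplus\Q e_2$. After a change of basis in $U$, it is nonzero on one of the two variables, say $e$, and zero on the other one, say $e'$. It then vanishes on the ideal generated by $e'$. So $e$ is indecomposable in $H(B)/(e')=H(B/e'B)$. But $B/e'B$ is the algebra considered in (i), in whose cohomology $e$ is decomposable by Proposition~\ref{prop:gap}. This is a contradiction.

\medskip
Since $H(B)$ is finite over $P$, it has a homogeneous prime ideal which meets $P$ in zero. The quotient $T$ is a graded domain which contains $P$ and is generated in degrees $\leq N$ as a $P$-module.

In a product of degree $|e_i|$, one of the two factors has degree at most $|e_i|/2$. As $e_1\neq0$ in $T$, there is a nonzero $y_1\in T$ with $0<|y_1|\leq|e_1|/2$. The ideal generated by the elements of positive degree $\leq|e_2|/2$ contains $e_1$ and $e_2$. Hence $T$ is finite over the subalgebra generated by these elements. One of them, $y_2$, is therefore algebraically independent of $y_1$.

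Let $F$ and $F_0$ be the fraction fields of $T$ and $P$. In the K\"ahler forms of $F$ over $\Q$, we write
$$dy_1\wedge dy_2=\Delta\;de_1\wedge de_2.$$
The element $\Delta\in F$ is nonzero and homogeneous, and
$$|\Delta|=|y_1|+|y_2|-|e_1|-|e_2|\leq-\frac{|e_1|+|e_2|}{2}<-N.$$
The map $\tau(a)={\rm Tr}_{F/F_0}(a\Delta)$ is $P$-linear of degree $|\Delta|$. It is nonzero on $T$, since $T$ spans $F$ over $F_0$ and the trace form is nondegenerate.

Moreover $\tau(T)\subset P$. This is the classical fact that, in characteristic zero, the trace of a regular form along a finite surjection onto a smooth variety is regular. (It suffices to check it at the primes of height one of $P$. After normalization, completion and an extension of the residue field, each branch has the form $\pi=\sigma^k$. The trace of $\sigma^jd\sigma$ is then zero or a multiple of $\pi^id\pi$, with $i\geq0$.)

As $P$ vanishes in negative degrees, $\tau$ is zero on the generators of $T$. Thus $\tau=0$, a contradiction.
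\end{proof}

For an elliptic space, the generators of top degree are terminal, and we recover the bound of J.~Friedlander and S.~Halperin (\cite{FrH}). The next statement extends this bound to spaces with infinitely many homotopy groups.

\begin{corollary}\label{cor:fibre}
Let $F\to X\to Y$ be a fibration of simply connected spaces of finite type. Suppose that $\pi_*(F)\otimes\Q$ is finite dimensional and injects in $\pi_*(X)\otimes\Q$. Then $\pi_q(F)\otimes\Q=0$ for $q\geq2N$.
\end{corollary}

\begin{proof}
Let $\land W\otimes\land Z$ be the relative minimal model of the fibration. By the injectivity hypothesis, it is the minimal model of $X$. Let $q$ be the top degree of $Z$. We have $dW\subset\land W$, and $dZ$ involves only generators of degree $<q$. Hence $Z^q$ is terminal.
\end{proof}

\begin{corollary}\label{cor:coformal}
Suppose that $dV\subset\land^kV$ for some fixed $k\geq2$, as is the case if $X$ is coformal. Then
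$$G_q(X)=0\ \text{ for } q\geq2N,\qquad\text{and}\qquad\sum_{q>N}\dim G_q(X)\leq1.$$
If $X$ is coformal, every finite dimensional ideal of $\pi_*(\Omega X)\otimes\Q$ vanishes in degrees $\geq2N-1$. This applies in particular to its radical.
\end{corollary}

\begin{proof}
Let $\theta$ be a derivation which commutes with $d$ and extends $z\in G_q(X)$. As $d$ is homogeneous for the word length, the component of $\theta$ which lowers this length also commutes with $d$. This component is the derivation $\partial_z$ equal to $z$ on $V^q$ and to zero on the other generators. We deduce $\partial_z(dV)=0$. Let $V'$ be the common kernel of the Gottlieb elements. The common kernel of the $\partial_z$ is $\land V'$, so $dV\subset\land V'$. Any complement of $V'$ is therefore terminal, and Theorem~\ref{thm:gottlieb} applies.

If $d$ is quadratic, $\partial_z$ commutes with $d$ exactly when $z$ is central in $\pi_*(\Omega X)\otimes\Q$, where it has degree $q-1$. The part of top degree of a finite dimensional ideal is central, which gives the bound. The radical is finite dimensional by \cite{FHJLT}.
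\end{proof}

We end with the case of an arbitrary nonzero element $z\in G_q(X)$, represented by a derivation $\theta_1$. With $|e|=q+1$, one may try to define a differential
$$D=d+e\,\theta_1+e^2\theta_2+\cdots$$
on $S\otimes\land V$. If this is possible and $z(v)=1$, then $Dv=dv+e$. As in the proof of Theorem~\ref{thm:gottlieb}(i), there is no retraction, and Proposition~\ref{prop:gap} gives $q\leq2N-1$. For $k\geq2$, the obstruction to the construction of $\theta_k$ lies in the homology of the derivations which lower the degree by $k(q+1)-2$. The first obstruction is, up to a scalar, the class of $[\theta_1,\theta_1]$. A counterexample to the $2N$-conjecture must therefore have a nonzero obstruction of this type, whatever choices are made.

\medskip
\noindent{\bf Problem.}
In Corollary~\ref{cor:coformal}, all the Gottlieb elements come from a terminal subspace. For an arbitrary $X$, is this true of the Gottlieb elements of degree $>N$? By Theorem~\ref{thm:gottlieb}, a positive answer would prove the $2N$-conjecture.

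\end{document}
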